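\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\subjclass[2020]{20B30, 11B30, 05C70}
\keywords{symmetric groups; conjugacy classes; normal coverings; generation of groups; sum-free sets}

\begin{document}

\title[Pairwise generation and normal coverings]{Sharp linear bounds for pairwise generation and normal coverings of alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa(G)$ be the largest number of conjugacy classes of $G$ such that any two elements from different classes generate $G$, and let $\gamma(G)$ be the normal covering number of $G$. We find the asymptotically optimal constants in the linear lower bounds of Bubboloni, Praeger and Spiga for $\kappa$. The limit inferior of $\kappa(G)/n$ is $1/8$ and $1/10$ for $\Sym(n)$ with $n$ even and odd, and it is $1/12$ and $1/6$ for $\Alt(n)$ with $n$ even and odd. We also prove that the limit inferior of $\gamma(\Alt(n))/n$ over odd $n$ is $4/15$. This settles one of the three cases of Problem 20.17 of the Kourovka Notebook left open by Eberhard and Mellon. In the other two cases we raise their lower bounds $1/12$ and $1/18$ to $5/33$, the known upper bound being $1/6$.
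\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be $\Sym(n)$ or $\Alt(n)$, with $n\geq 5$. A \emph{basic set} for $G$ is a set of proper subgroups whose conjugates cover $G$, and the \emph{normal covering number} $\gamma(G)$ is the least size of a basic set. A set of conjugacy classes is \emph{independent} if any two elements taken from different classes of the set generate $G$. Following Britnell and Mar\'oti~\cite{BM}, we write $\kappa(G)$ for the largest size of an independent set. Clearly $\kappa(G)\leq\gamma(G)$.

Bubboloni, Praeger and Spiga~\cite{BPS13} proved that both parameters grow linearly with $n$, and asked for the best constant in the lower bound for $\kappa(G)$. Their asymptotic constants are recorded, rounded, in the following table, which also defines a number $c_G$.
\[
\begin{array}{l|cccc}
G&\Sym(n)&\Sym(n)&\Alt(n)&\Alt(n)\\
n&\text{even}&\text{odd}&\text{even}&\text{odd}\\ \hline
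\text{constant in \cite{BPS13}}&0.0269&0.0024&0.0019&0.0179\\
c_G&1/8&1/10&1/12&1/6
\end{array}
\]
We know of no later improvement for $\kappa(G)$. Our first result answers the asymptotic form of their question. As usual, $\varphi$ is Euler's function.

\begin{theorem}\label{main1}
As $n\to\infty$ we have
\[
(c_G-o(1))\,n\leq\kappa(G)\leq c_G\,n+O(\varphi(n)).
\]
If $G=\Sym(n)$ and $n$ is even, then $O(\varphi(n))$ may be replaced by $O(\log n)$, so that $\kappa(G)\sim n/8$.
\end{theorem}

\begin{corollary}\label{limits}
In each of the four cases, $\liminf\kappa(G)/n=c_G$. In the order of the table, the values of $\limsup\kappa(G)/n$ are $1/8$, $1/2$, $1/4$ and $1/4$.
\end{corollary}

More is known about $\gamma(G)$. After the work in \cite{BP,BPS14,BPS20}, the determination of the eight corresponding limits of $\gamma(G)/n$ became Problem~20.17 of the Kourovka Notebook~\cite{Kou}. Eberhard and Mellon~\cite[Theorem~1.1]{EM} obtained five of them. For the other three they proved
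\begin{gather*}
\frac16\leq\liminf_{n\text{ odd}}\frac{\gamma(\Alt(n))}{n}\leq\frac4{15},\\
\frac1{12}\leq\liminf_{n\text{ odd}}\frac{\gamma(\Sym(n))}{n}\leq\frac16,\qquad
\frac1{18}\leq\liminf_{n\text{ even}}\frac{\gamma(\Alt(n))}{n}\leq\frac16 .
\end{gather*}
We close the first gap and most of the other two.

\begin{theorem}\label{main2}
\begin{description}
\item[(i)] We have $\liminf_{n\ \mathrm{odd}}\gamma(\Alt(n))/n=4/15$. Moreover, $\gamma(\Alt(n))\sim 4n/15$ as $n$ runs through the odd multiples of $15$.
\item[(ii)] If $G=\Sym(n)$ with $n$ odd, or $G=\Alt(n)$ with $n$ even, then $\gamma(G)\geq(5/33-o(1))\,n$.
\end{description}
\end{theorem}

Part~(ii) falls short of the upper bound by a factor $10/11$, and we have not been able to answer the following question.

\begin{question}
Is $\liminf\gamma(G)/n=1/6$ in the two cases of Theorem~\ref{main2}(ii)?
\end{question}

All our bounds are asymptotic, and we do not determine the best constant valid in small degrees too. Unlike \cite{BPS13}, we depend on the classification of the finite simple groups, through Lemma~\ref{prim}.

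\subsection{Partitions and permutations}
We write $\p=[x_1,\dots,x_k]$ for a partition of $n$ with $k$ terms, and call it \emph{coprime} if $\gcd(x_1,\dots,x_k)=1$. It \emph{belongs to} a subgroup $H\leq\Sym(n)$ if it is the cycle type of an element of $H$. A \emph{subsum} of $\p$ is a sum of some of its terms; $0$ and $n$ are allowed. Put
\[
V=\{1,\dots,\lfloor n/2\rfloor\},\qquad \|a\|=\min\{a,n-a\},
\]
and let $\Sigma(\p)$ be the set of subsums lying in $V$. For $a\in V$, the partition $\p$ belongs to $\Sym(a)\times\Sym(n-a)$ if and only if $a\in\Sigma(\p)$.

We call $\p$ \emph{rigid} if it belongs to no transitive subgroup other than $\Alt(n)$ and $\Sym(n)$. We call it \emph{admissible} if it is the type of an odd permutation when $G=\Sym(n)$, or of an even permutation when $G=\Alt(n)$. Thus the number of terms of an admissible partition is odd in the first and last cases of the table, and even in the other two. From the definitions:
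\begin{equation}\label{key}
\text{\parbox{0.8\textwidth}{a proper subgroup of $G$ containing an element of rigid admissible type is intransitive.}}
\end{equation}
In particular, rigid admissible partitions with pairwise disjoint sets $\Sigma(\p)$ give an independent set of classes.

We write $\tau(n)$ for the number of divisors of $n$ and $\omega(n)$ for the number of its prime divisors. We use freely that $2^{\omega(n)}\leq\tau(n)\leq n^{o(1)}$.

\subsection{The idea of the proofs}
By~\eqref{key}, bounding $\kappa(G)$ from below is a packing problem for the sets $\Sigma(\p)$. This is the approach of \cite{BPS13}, where the packing is greedy, and of \cite{BM} for linear groups. We show that the most economical partitions are, essentially, $[x,y,z]$ and $[x,x,y,z]$. We construct an optimal fractional packing with them and round it by a theorem of Kahn~\cite{Kahn}. Cubes with a repeated generator, the additive analogue of $[x,x,y,z]$, were used by Meng~\cite{Meng}.

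For $\gamma(\Alt(n))$ with $n$ odd we follow the reduction in \cite{EM} to symmetric subsets of $\Z/n\Z$ with few coprime solutions of $x+y+z=0$. It is predicted there that such sets have density at most $7/15$. We prove this by removing one prime at a time with a level set argument. Such arguments are familiar from the Brunn--Minkowski inequality, and were applied to sum-free sets in \cite{EGM}. For Theorem~\ref{main2}(ii) we fix one term $u$ of a partition with four terms, and obtain a problem of the same kind modulo $n-u$.

\section{Primitive and imprimitive components}\label{sec:trans}

The following lemma is obtained by counting the entries of the list in \cite[Lemma~3.2]{EM}, which is derived from the classification in \cite{GMPS}.

\begin{lemma}\label{prim}
Let $n>36$, and consider the coprime partitions of $n$ with $k$ terms that belong to a primitive group not containing $\Alt(n)$. If $k=2$, the only possibility is $[1,n-1]$. There are $O(\log^2n)$ of them if $k=3$, and $O(n)$ of them if $k=4$.
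\end{lemma}

\begin{lemma}\label{rigid}
For $n>36$, every coprime partition with two terms, other than $[1,n-1]$, is rigid. Moreover, each of the following families of partitions of $n$ has at most $n^{1+o(1)}$ members that are not rigid:
\begin{description}
\item[(i)] the coprime partitions $[x,y,z]$;
\item[(ii)] the coprime partitions $[x,x,y,z]$ with $y,z$ not both even;
\item[(iii)] the partitions $[u,x,y,z]$ with $\gcd(x,y,z)=1$, where $u<n/2$ is fixed.
\end{description}
The bound in {\rm(iii)} is uniform in $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{prim}, we need only consider imprimitive groups. Suppose that a permutation of coprime type preserves a system of blocks of size $b$, where $1<b<n$. Its orbits on the blocks group its cycles into \emph{cells}. If a cell corresponds to an orbit of $d$ blocks, then its cycle lengths are multiples of $d$ with sum $bd$. By coprimality there is more than one cell, and some cell has more than one cycle. This proves the first assertion.

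Consider the pair formed by the sum of a cell and one of its cycle lengths. It has the form $(bd,de)$ with $b\mid n$, $d\leq n/b$ and $e\leq b$. So it lies in a fixed set $\Pi$ of size at most $n\tau(n)$.

In (i), we may suppose that $\{x,y\}$ is a cell. Then $(x+y,x)\in\Pi$ determines the partition.

In (ii), if $y$ and $z$ each formed a cell, then $\{x,x\}$ would be a cell. Then $2x=bd$ with $d\mid x$, so $b$ would be even and would divide $y$ and $z$, contrary to hypothesis. So we may suppose that the cell of $y$ has sum $y+x$, $y+2x$, $y+z=n-2x$ or $y+x+z=n-x$. In each case an element of $\Pi$ determines $x$ and $y$.

In (iii), if $x,y,z$ formed a cell, then $d=1$ and $b=n-u>n/2$, which is impossible. If exactly two of them, say $x$ and $y$, lie in the same cell, then its sum is $x+y$ or $x+y+u$, and again an element of $\Pi$ determines the partition. Otherwise we may suppose that $\{u,x\}$ is a cell. Then $x=bd-u$ with $b\mid n$ and $d\mid u$, which leaves at most $n\tau(n)\tau(u)$ partitions.
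\end{proof}

\section{Intransitive components}\label{sec:intrans}

Here we prepare the upper bounds for $\kappa(G)$. When $n$ is even, call a partition \emph{paired} if it belongs to $\Sym(2)\wr\Sym(n/2)$. The number of odd terms is then even. If the odd terms are all equal, or there are none, the partition is paired. So a partition that is not paired has two different odd terms.

\begin{lemma}\label{reduce}
After discarding $O(\log n)$ classes from an independent set, we may assume that the types of the remaining classes are admissible, coprime and, if $n$ is even, not paired, and that their sets $\Sigma(\p)$ are non-empty and pairwise disjoint.
\end{lemma}

\begin{proof}
Let $H$ be $\Sym(a)\times\Sym(n-a)$ with $a\in V$, or $\Sym(p)\wr\Sym(n/p)$ with $p<n$ a prime divisor of $n$. As $H$ contains a transposition, every class of $G$ whose type belongs to $H$ meets the proper subgroup $H\cap G$. An independent set therefore contains at most one such class. It also contains at most two classes of $n$-cycles and at most one class whose type is not admissible. Finally, a partition other than $[n]$ with all terms divisible by a prime $p$ belongs to $\Sym(p)\wr\Sym(n/p)$.
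\end{proof}

\begin{lemma}\label{few}
There is an absolute constant $C$ with the following property. Let $\p=[x_1,\dots,x_k]$ be a coprime partition of $n$, with $k\geq2$, such that $\gcd(a,n)>C$ for every $a\in\Sigma(\p)$. Then
\begin{description}
\item[(i)] $k\geq3$ and $|\Sigma(\p)|\geq3$;
\item[(ii)] if $k\geq4$, then $|\Sigma(\p)|\geq5$;
\item[(iii)] if $k\geq4$, $n$ is even and $\p$ is not paired, then $\Sigma(\p)$ contains at least three odd numbers.
\end{description}
\end{lemma}

\begin{proof}
For the bounds on $\Sigma(\p)$ it suffices to find, respectively, $8$ subsums, $12$ subsums and $6$ odd subsums. If $k\geq12$, list one odd term, then the even terms, then the other odd terms. There are $k+1$ different partial sums, and at least $k/2$ of them are odd. So assume that $k\leq11$.

Let $\Lambda\leq\mathbb{Q}^k$ be the subspace defined by all the equations $\sum_{i\in I}t_i=\sum_{j\in J}t_j$ that $(x_1,\dots,x_k)$ satisfies. There are finitely many possibilities for $\Lambda$. View the $t_i$ as non-zero linear forms on $\Lambda$. Two subsums are equal if and only if the corresponding forms are equal.

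Suppose that $\dim\Lambda\leq2$. Then, for some $i$, the forms $t_i$ and $t_1+\dots+t_k$ span the dual of $\Lambda$. Hence there is a positive integer $D$, depending only on $\Lambda$, such that every $Dx_j$ is an integer combination of $x_i$ and $n$. By coprimality, $\gcd(x_i,n)$ divides $D$. Choosing $C$ to exceed all these numbers $D$, we conclude that $\dim\Lambda\geq3$. So three of the $t_i$ are independent, and (i) follows.

If $k\geq4$, choose four of the forms with rank at least $3$. In (iii), choose them so as to include two different odd terms. They satisfy at most one linear relation, up to scalars. If two of the $16$ corresponding subsums coincide, this relation has coefficients $0,\pm1$ and involves $s\geq2$ of the forms. There are then exactly $2^{4-s}\leq4$ pairs of equal subsums, one for each subset of the other $4-s$ terms. This gives (ii).

In (iii), eight of the $16$ subsums are odd, and we claim that at most two of the equal pairs are odd. This is clear if $s\geq3$. If $s=2$, then two of the four terms are equal, so one of the other two is odd. Hence exactly two of the four pairs are odd.
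\end{proof}

\section{Packing rigid partitions}\label{sec:pack}

In this section $k\in\{3,4\}$ is chosen so that partitions with $k$ terms are admissible. For positive integers $x,y$ with $(k-2)x+y<n$, put
\[
\begin{array}{lll}
\p(x,y)=[x,y,n-x-y],&\mathcal L=\{x,\ y,\ x+y\}&\text{if }k=3,\\
\p(x,y)=[x,x,y,n-2x-y],&\mathcal L=\{x,\ y,\ x+y,\ 2x+y\}&\text{if }k=4.
\end{array}
\]
The set $\Sigma(x,y):=\Sigma(\p(x,y))$ consists of the numbers $\|f(x,y)\|$ for $f\in\mathcal L$, together with $\|2x\|$ if $k=4$. Any two of the $k$ linear forms in $\mathcal L$ are independent modulo every odd prime.

\begin{lemma}\label{frac}
For large $n$ there are weights $0\leq t(x,y)\leq n^{-1/2}$, with sum $(c_G-o(1))n$, such that
\begin{description}
\item[(i)] if $t(x,y)>0$, then $\p(x,y)$ is rigid and $|\Sigma(x,y)|=2k-3$;
\item[(ii)] for each $v\in V$, the pairs with $v\in\Sigma(x,y)$ have total weight at most $1$.
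\end{description}
\end{lemma}

\begin{proof}
\emph{Step 1: the primes $p\geq k$.} For such a prime define
\[
w_p(x,y)=\begin{cases}
0&\text{if }x\equiv y\equiv0\pmod p,\\
\frac{p}{p-1}&\text{if exactly one form in $\mathcal L$ vanishes modulo }p,\\
\frac{p(p-k)}{(p-1)(p-k+1)}&\text{if no form in $\mathcal L$ vanishes modulo }p.
\end{cases}
\]
For $f\in\mathcal L$, the mean of $w_p$ on every line $f\equiv a\pmod p$ is $1$. This is clear if $a\equiv0$. Otherwise the line has $k-1$ points of the second kind and $p-k+1$ of the third, and the sum is again $p$.

Let $W$ be the product of the $w_p$ over the primes $p\geq k$ dividing $n$, so that $0\leq W\leq n^{o(1)}$. Let $M=2$ if $k=3$, and $M=12$ if $k=4$. Along a line $f=a$, each $w_p$ is a linear combination of the constant $1$ and at most three indicator functions of residue classes modulo $p$, with coefficients of absolute value at most $3/2$. Expand the product and use the Chinese remainder theorem. For any condition $R$ on $(x,y)$ modulo $M$, the sum of $W\cdot1_R$ over $N$ consecutive integer points of the line is then
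\begin{equation}\label{sieve}
N\cdot(\text{density of $R$ on the line})+O(6^{\omega(n)}).
\end{equation}

\emph{Step 2: weights near a segment.} In the coordinates $(\xi,\zeta)=(2x/n,2y/n)$ we use the segments
\[
I_\lambda:\ \zeta=\lambda(1-\xi)\quad(0<\xi<1),\qquad
J_1:\ \zeta=\xi,\quad J_2:\ \zeta=\xi+\tfrac12\quad(0<\xi<\tfrac12),
\]
where $0<\lambda<1$. They lie in the triangle $\xi,\zeta>0$, $2\xi+\zeta<2$, and no form in $\mathcal L$ is constant on any of them. For a uniform random point of a segment, let $d_f$ be the probability density of $\min\{f,2-f\}$ on $(0,1)$. Write $(d,d')$ for the function equal to $d$ on $(0,\frac12)$ and to $d'$ on $(\frac12,1)$. Then
\[
\begin{array}{c|cccc}
&d_x&d_y&d_{x+y}&d_{2x+y}\\ \hline
I_{1/2}&(1,1)&(2,0)&(0,2)&(2/3,4/3)\\
J_1&(2,0)&(2,0)&(1,1)&(2/3,4/3)\\
J_2&(2,0)&(0,2)&(0,2)&(2/3,4/3).
\end{array}
\]
On $I_\lambda$ we have $d_x=1$, while $d_y+d_{x+y}+d_{2x+y}$ equals $\frac1\lambda+\frac1{2-\lambda}$ on $(0,\lambda)$ and $\frac1{1-\lambda}+\frac2{2-\lambda}$ on $(\lambda,1)$. For $\lambda_0=1-1/\sqrt3$, both values are $3$.

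A \emph{piece} consists of a segment, on which $0<\xi<\ell$ say, a condition $R$ modulo $M$, of density $\rho_R$, and a \emph{mass} $\mu$. Put $r=n^{2/3}$. The piece gives weight $\mu W(x,y)/(\ell r\rho_R)$ to each pair that satisfies $R$, has $2x/n<\ell$, and lies within vertical distance $r$ of the segment, distance being measured in the coordinates $(x,y)$. The \emph{load} of $f$ at $v\in V$ is the total weight of the pairs with $\|f(x,y)\|=v$.

In each piece below, the condition $R$ makes each $f\in\mathcal L$ uniformly distributed on a set of residues modulo $M$, of density $\rho$ say. This set is invariant under $a\mapsto n-a$ whenever $f$ exceeds $1$ on the segment. Away from the ends of the strip, a line $f=a$ meets it in $2r/|s|+O(1)$ integer points, where $s=df/d\xi$ along the segment. So~\eqref{sieve} shows that, for all but $O(r)$ values of $v$, the load of $f$ at $v$ is
\begin{equation}\label{load}
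2\mu\,d_f(2v/n)/\rho+o(1)
\end{equation}
if $v$ lies in that set of residues, and $0$ otherwise. In particular the piece has total weight $(\mu+o(1))n$. When $k=4$, the load of $2x$ at $v$ is the sum of the loads of $x$ at those of $v/2$ and $(n-v)/2$ which are integers.

\emph{Step 3: the four cases.} We choose pieces of total mass $c_G$ such that the loads, including that of $2x$ when $k=4$, add up to at most $1$. We omit the terms $o(1)$. When $k=4$ we assume for now that $3\mid n$.

(a) \emph{$G=\Alt(n)$, $n$ odd.} Use $I_{1/2}$ with no condition and mass $1/6$. The total load is $\frac13(d_x+d_y+d_{x+y})=1$.

(b) \emph{$G=\Sym(n)$, $n$ even.} Use $I_{1/2}$ with $x$ even, $y$ odd and mass $1/8$. The total load is $\frac12$ at even $v$, and $\frac12(d_y+d_{x+y})=1$ at odd $v$.

(c) \emph{$G=\Sym(n)$, $n$ odd.} Use $I_{\lambda_0}$ twice: with $3\mid x$, $3\nmid y$ and mass $1/15$, and with $3\nmid x$ and mass $1/30$. The load of $x$ is $\frac25$ at the multiples of $3$ and $\frac1{10}$ elsewhere. The same holds for $2x$, since $x\mapsto\|2x\|$ permutes $V$ and preserves divisibility by $3$. The other three forms contribute $\frac35$ at the non-multiples of $3$ from the first piece, and $\frac15$ everywhere from the second. The total is $1$ everywhere.

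(d) \emph{$G=\Alt(n)$, $n$ even.} First use $I_{1/2}$ with mass $1/24$ and the condition
\[
x\equiv3\pmod6,\qquad 3\nmid y,\qquad x+y\equiv2\pmod4 .
\]
Next use four pieces with $x\equiv2\pmod 4$, $3\nmid x$ and $y$ odd. Each has segment $J_1$ or $J_2$, and the further condition $3\mid y$ or $3\mid 2x+y$. Their total mass is $1/24$. It is divided between $J_1$ and $J_2$ in the ratio $5:4$, and on each segment between $3\mid y$ and $3\mid2x+y$ in the ratio $3:1$. For the mixture $\frac59J_1+\frac49J_2$ we have
\[
d_y=(\tfrac{10}9,\tfrac89),\qquad \tfrac34d_y+\tfrac14d_{2x+y}=(1,1),\qquad d_y+d_{x+y}+d_{2x+y}=(\tfrac73,\tfrac{11}3).
\]
Hence~\eqref{load} gives the following loads. They vanish at all other $v$.
\[
\begin{array}{l|l|l}
v&\text{first piece}&\text{other four pieces}\\ \hline
v\equiv3\ (\mathrm{mod}\ 6)&(\frac12,\frac12)\text{ from }x&(\frac12,\frac12)\text{ from }y,\,2x+y\\[2pt]
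v\equiv\pm1\ (\mathrm{mod}\ 6)&(\frac23,\frac13)\text{ from }y,\,2x+y&(\frac13,\frac23)\text{ from }y,\,x+y,\,2x+y\\[2pt]
v\equiv2\ (\mathrm{mod}\ 4),\ 3\nmid v&(0,1)\text{ from }x+y&(1,0)\text{ from }x\\[2pt]
v\equiv4\ (\mathrm{mod}\ 8),\ 3\nmid v&0&(1,1)\text{ from }2x\\[2pt]
v\equiv0\ (\mathrm{mod}\ 6)&\text{at most $1$, from }2x&0
\end{array}
\]

If $k=4$ and $3\nmid n$, we use the same pieces without the conditions modulo $3$. Each of the above bounds for a load is then replaced by its average over the residues of $v$ modulo $3$. So the total is still at most $1$.

\emph{Step 4: cleaning up.} Every pair has weight at most $n^{-2/3+o(1)}$. Every pair of positive weight has $\gcd(x,y,n)=1$, and has $y$ odd if $n$ is even. Hence $\p(x,y)$ lies in one of the families (i), (ii) of Lemma~\ref{rigid}. Discard the $n^{1+o(1)}$ pairs for which $\p(x,y)$ is not rigid, the $O(n)$ pairs with $|\Sigma(x,y)|<2k-3$, and the $O(r^2)$ pairs for which $\Sigma(x,y)$ contains one of the $O(r)$ exceptional values of $v$. Their total weight is $o(n)$. Dividing the remaining weights by $1+o(1)$ completes the proof.
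\end{proof}

A \emph{fractional matching} of a hypergraph is a non-negative weighting of its edges in which the edges through each vertex have total weight at most $1$. We use the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[{Kahn \cite[Theorem~1.2]{Kahn}}]\label{kahn}
For all $s$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph with edges of size at most $s$ has a fractional matching of total weight $T$, in which the edges through any two distinct vertices have total weight less than $\delta$. Then it has a matching of size at least $(1-\varepsilon)T$.
\end{theorem}

\begin{proposition}\label{packing}
There are $(c_G-o(1))n$ rigid admissible partitions of $n$ whose sets $\Sigma(\p)$ are pairwise disjoint.
\end{proposition}

\begin{proof}
Take the weights of Lemma~\ref{frac}. Note that
\begin{equation}\label{two}
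\text{the values $\|f\|,\|f'\|$ of two forms in $\mathcal L$ leave $O(1)$ choices for $(x,y)$.}
\end{equation}
If $k=3$, Theorem~\ref{kahn} therefore applies directly. If $k=4$ it does not, because $x$ and $\|2x\|$ always occur together. We get round this by choosing the pairs $\{x,\|2x\|\}$ in advance.

Fix a large integer $L$. Let $\Gamma$ be the multigraph on $V$ with an edge $e_x$ from $x$ to $\|2x\|$ for each $x<n/2$. Its degrees are at most $3$, and each component has at most one cycle. A vertex $x$ on a cycle of length $j$ satisfies $2^jx\equiv\pm x\pmod n$, so there are at most $n/L+O_L(1)$ cycles. Delete one edge from each cycle. Root each tree at a vertex of degree at most $1$, and repeatedly cut off a minimal branch with at least $L$ vertices. After $O(n/L)$ deletions in all, we are left with trees of at most $2L$ vertices, which we call \emph{clusters}.

Put $a(x)=\sum_yt(x,y)$. By Lemma~\ref{frac}(ii), the weights $a(x)$ on the edges $e_x$ form a fractional matching of each cluster. A fractional matching of a bipartite graph is a convex combination of matchings. So we may choose a random matching $N$, independently in different clusters, containing each surviving edge $e_x$ with probability $a(x)$. Let $b(v)$ be the probability that $N$ does not cover $v$. Write $v_1,v_2,v_3$ for $\|y\|,\|x+y\|,\|2x+y\|$. By Lemma~\ref{frac}(ii) again,
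\begin{equation}\label{free}
\text{the pairs with $v\in\{v_1,v_2,v_3\}$ have total weight at most $b(v)$.}
\end{equation}

Discard $(x,y)$ if $e_x$ was deleted, or $a(x)<1/L$, or some $b(v_i)<1/L$. This costs weight $O(n/L)$. Discard it also if $x,v_1,v_2,v_3$ do not lie in four different clusters. By~\eqref{two} this affects $O_L(n)$ pairs, of weight $o(n)$.

Define a random hypergraph $\mathcal H$ whose vertices are the edges of $N$ and the elements of $V$ not covered by $N$. For each remaining pair with $e_x\in N$ and $v_1,v_2,v_3$ uncovered, include the edge $\{e_x,v_1,v_2,v_3\}$ with weight
\[
\frac{t(x,y)}{a(x)b(v_1)b(v_2)b(v_3)}\leq L^4n^{-1/2}.
\]
The denominator is the probability of inclusion. So the expected total weight is $(c_G-o(1))n-O(n/L)$.

Condition on the matching chosen in one cluster, and let $\nu$ be a vertex of $\mathcal H$ arising from that cluster. By the definition of $a$ and by~\eqref{free}, the total weight at $\nu$ has expectation at most $1$. It is a sum of terms indexed by pairs $(x,y)$, and two terms are independent unless the pairs involve a second common cluster. By~\eqref{two}, each term is independent of all but $O_L(1)$ others. The variance is therefore $O_L(n^{-1/2})$, and the expected excess over $1$ of the weight at $\nu$ is $O_L(n^{-1/4})$.

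The expected sum of all these excesses is thus $o(n)$. Lowering weights so as to remove them, we obtain for some $N$ a fractional matching of $\mathcal H$ of total weight at least $(c_G-o(1))n-O(n/L)$. By~\eqref{two}, the edges through two given vertices have weight $O_L(n^{-1/2})$. Theorem~\ref{kahn} now gives a matching of size at least $(c_G-o(1))n-O(n/L)$. Disjoint edges of $\mathcal H$ have disjoint sets $\Sigma(x,y)$, and $L$ is arbitrary.
\end{proof}

\section{Coprime sums and an additive result}\label{sec:add}

A \emph{coprime solution} in $\Z/m\Z$ is a triple $(x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$ and $\gcd(x_1,x_2,x_3,m)=1$. The aim of this section is Proposition~\ref{sumfree}, which shows that dense symmetric sets contain many coprime solutions. We start with the inequality that allows us to remove one prime.

\begin{lemma}\label{step}
Let $\theta\leq3/2$, $0<\varepsilon<1/2$ and $\eta\geq0$ satisfy
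\begin{equation}\label{cond}
\eta(2-\varepsilon)\leq\theta-1-\varepsilon .
\end{equation}
Let $u_1,u_2,u_3:[0,1]\to[0,1]$ be non-increasing functions with
\begin{equation}\label{thresh}
\int_0^1u_i>\eta+\frac{(2-\theta+\eta)\,\varepsilon^2}{2(1-2\varepsilon)}\qquad(i=1,2,3).
\end{equation}
Suppose that $\sum_iu_i(s_i)\leq\theta$ whenever $\sum_is_i\geq1+\varepsilon$ and $u_i(s_i)>\eta$ for all $i$. Then $\sum_i\int_0^1u_i\leq\theta$.
\end{lemma}

\begin{proof}
Replacing $u_i$ by $\max\{u_i-\eta,0\}/(1-\eta)$ and $\theta$ by $(\theta-3\eta)/(1-\eta)$ preserves all the hypotheses and reduces us to $\eta=0$. Write $\theta=1+c$, so that $\varepsilon\leq c\leq1/2$. Put $F_i=\sup\{s:u_i(s)>0\}$, and assume that $F_1\geq F_2\geq F_3$. Let
\[
T=\sum_i\int_0^1u_i,\qquad S=F_1+F_2+F_3,\qquad\Delta=S-1-\varepsilon .
\]
Since $T\leq S$, we may assume that $\Delta>0$.

Let $0<h\leq L$ satisfy $h\leq F_3$, $L\leq F_2$ and $L+h/2\leq\Delta$. Let $m_1,m_2,m_3$ be the means of $u_1,u_2,u_3$ on $(F_1-L,F_1)$, $(F_2-L,F_2)$, $(F_3-h,F_3)$. We claim that
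\begin{equation}\label{means}
m_1+m_2+m_3\leq1+c .
\end{equation}
We use a coupling of uniform distributions with constant sum (see \cite{WW} for the general theory). Let
\[
A=(L,\tfrac h2,0),\quad A'=(\tfrac h2,L,0),\quad B=(0,L-\tfrac h2,h),\quad B'=(L-\tfrac h2,0,h).
\]
Choose each of the segments $AB$, $A'B'$ with probability $(L-h)/(2L-h)$, and each of $AB'$, $A'B$ with probability $h/(4L-2h)$. Then choose a uniform point $(r_1,r_2,r_3)$ on the segment. The $r_i$ are uniform on $(0,L)$, $(0,L)$, $(0,h)$, and their sum is $L+h/2$. Applying the hypothesis to $s_i=F_i-r_i$ and taking expectations proves~\eqref{means}.

If $2\Delta/3\leq F_3$, take $L=h=2\Delta/3$. Then
\[
T\leq S-L(3-m_1-m_2-m_3)\leq S-\tfrac32L=1+\varepsilon\leq1+c .
\]
Otherwise take $h=F_3$ and $L=\min\{F_2,\Delta-h/2\}\geq h$. By~\eqref{means},
\[
T\leq F_1+F_2-2L+L(m_1+m_2)+hm_3\leq F_1+F_2-(1-c)L-(L-h)m_3 .
\]
If $L=F_2$, this gives $T\leq F_1+cF_2\leq1+c$. If not, put $r=\varepsilon-h/2$. Then $F_1+F_2=L+1+r$, so $h\leq L\leq1-r$ and
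\[
T\leq1+r+cL-(L-h)m_3 .
\]
As $L\leq1$, we are done if $r\leq0$. If $r>0$, the right side is affine in $L$, so it suffices to bound it at $L=h$ and $L=1-r$. At $L=h$ it is $1+\varepsilon-(\frac12-c)h\leq1+c$. At $L=1-r$ it is
\[
1+c+(1-c)r-(1-2\varepsilon+r)m_3 .
\]
Here $hm_3=\int_0^1u_3$ and $rh=2r(\varepsilon-r)\leq\varepsilon^2/2$. So~\eqref{thresh} gives $(1-2\varepsilon)m_3>(1-c)r$, and the result follows.
\end{proof}

For the rest of this section, $q\in\{5,11\}$ and $\theta=1+2/q$. A direct calculation shows that
\begin{equation}\label{range}
\text{\eqref{cond} holds for $\eta\leq\tfrac1{25}$, if $q=5$ and $\varepsilon\leq\tfrac13$, or if $q=11$ and $\varepsilon\leq\tfrac2{19}$.}
\end{equation}

\begin{lemma}\label{sqfree}
Let $Q$ be squarefree, with no prime factor less than $q$. Suppose that $A_1,A_2,A_3\subseteq\Z/Q\Z$ have densities $\alpha_i>1/25$, and that $A_1\times A_2\times A_3$ contains no coprime solution. Then $\alpha_1+\alpha_2+\alpha_3\leq\theta$.
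\end{lemma}

\begin{proof}
By taking inverse images, we may assume that $Q$ is the product of all primes from $q$ to some prime $p$. Let $p_0=11$ if $q=5$, and $p_0=13$ if $q=11$. Put
\[
\eta_p=2\Bigl(2-\theta+\frac1{25}\Bigr)\sum_{\substack{p_0<l\leq p\\ l\text{ prime}}}\frac1{l(l-4)} .
\]
From $\sum_{l\text{ prime}}l^{-2}=0.452247\ldots$ we get $\sum_{l\geq29}l^{-2}<0.00843$. Also $1/(l(l-4))\leq\frac{29}{25}l^{-2}$ for $l\geq29$. Hence the sum in $\eta_p$ is less than $0.0287$ if $q=5$, and less than $0.0202$ if $q=11$. In both cases $\eta_p<1/25$. We show by induction on $p$ that the conclusion holds whenever all $\alpha_i>\eta_p$.

We need the following fact:
\begin{equation}\label{cd}
\text{\parbox{0.8\textwidth}{non-empty subsets $B_1,B_2,B_3$ of $\Z/p\Z$ with $\sum|B_i|>p+2$ contain a coprime solution.}}
\end{equation}
Indeed, one of them has at least two elements. Remove $0$ from it, if present, and apply the Cauchy--Davenport theorem. This also settles the case $p=q$.

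Now let $p>q$, let $p'$ be the preceding prime, and write $\Z/Q\Z=\Z/Q'\Z\times\Z/p\Z$. Let $A_i(s)$ be the set of points of $\Z/Q'\Z$ over which $A_i$ has more than $sp$ elements, and let $u_i(s)$ be its density. Then $\int_0^1u_i=\alpha_i$. If $\sum s_i\geq1+2/p$, then by~\eqref{cd} the sets $A_i(s_i)$ contain no coprime solution. By induction, the last hypothesis of Lemma~\ref{step} holds with $\varepsilon=2/p$ and $\eta=\eta_{p'}$. Condition~\eqref{cond} is clear if $\eta=0$. Otherwise $p\geq17$ for $q=5$ and $p\geq19$ for $q=11$, so it follows from~\eqref{range}. Thus the conclusion holds provided that
\begin{equation}\label{inc}
\min_i\alpha_i>\eta_{p'}+\frac{2(2-\theta+\eta_{p'})}{p(p-4)} .
\end{equation}
For $p>p_0$ the right side is at most $\eta_p$, and the induction step is complete.

There remain the pairs $(q,p)=(5,7),(5,11),(11,13)$. For these the right side of~\eqref{inc} is $\frac2{35}$, $\frac6{385}$, $\frac2{143}$, respectively. Suppose that $\alpha_3$, say, is positive and at most this value, and fix $z\in A_3$. If $x\in A_1$ is a unit, then $-x-z\notin A_2$. So $\alpha_1+\alpha_2\leq2-\varphi(Q)/Q$. This equals $\theta-\frac3{35}$, $\theta-\frac9{385}$, $\theta-\frac3{143}$, respectively, and again $\sum\alpha_i\leq\theta$.
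\end{proof}

To deal with repeated and large prime factors, we use a version of Kneser's theorem that counts representations.

\begin{theorem}[{Green and Ruzsa \cite[Corollary~6.2]{GR}}]\label{gr}
Let $H$ be a cyclic group in which every proper subgroup has size at most $\varepsilon|H|$, and let $\sigma>0$ satisfy $\sigma^2|H|\geq1$. Let $B_1,B_2\subseteq H$ have densities $\beta_1,\beta_2\geq\sigma$. Then the elements with at least $\sigma^2|H|$ representations as $b_1+b_2$, with $b_i\in B_i$, have density at least $\min\{1,\beta_1+\beta_2-\varepsilon\}-3\sigma$.
\end{theorem}

\begin{proposition}\label{sumfree}
For each $\delta>0$ there is $c>0$ such that the following holds for all large odd $m$. Let $X=-X\subseteq\Z/m\Z$, and suppose that either
\begin{description}
\item[(i)] $|X|\geq(7/15+\delta)m$, or
\item[(ii)] $|X|\geq(13/33+\delta)m$ and $m$ is divisible by none of $5$, $7$, $9$.
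\end{description}
Then $X^3$ contains at least $cm^2$ coprime solutions.
\end{proposition}

\begin{proof}
Take $(q,\varepsilon)=(5,1/3)$ in (i), and $(q,\varepsilon)=(11,1/11)$ in (ii). Then $X$ has density at least $\theta/3+\delta$. We may assume that $\delta\leq1/100$.

Put $g=\gcd(3,m)$. We first choose cosets $C_1,C_2,C_3$ of $g\Z/m\Z$. If $g=1$, each is the whole group. If $g=3$, let $a$ be the density of $X$ in the class $0$ modulo $3$, and let $b$ be its common density in the classes $1$ and $2$. So $a+2b\geq\theta+3\delta$, and in particular $b\geq1/q$. Take the classes $1,1,1$ if $b\geq a$, and $0,1,2$ if $b<a$. In all cases the densities of $X$ in the $C_i$ are at least $1/q$, and their sum is at least $\theta+3\delta$.

Put $\sigma=\delta/5$ and $P=\lceil2/\sigma^3\rceil$. Let $Q$ be the product of the primes $p\mid m$ with $5\leq p\leq P$, and let $H=gQ\Z/m\Z$. Every proper subgroup of $H$ has size at most $\varepsilon|H|$, and $|H|\geq m/(3P!)$. Reduction modulo $Q$ identifies the cosets of $H$ in $C_i$ with the elements of $\Z/Q\Z$. Let $u_i(s)$ be the proportion of these cosets in which $X$ has density greater than $s+4\sigma$. Then
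\[
\int_0^1u_i\geq\frac1q-4\sigma,\qquad\sum_i\int_0^1u_i\geq\theta+3\delta-12\sigma>\theta .
\]

Take $\eta=1/25$. Then~\eqref{cond} holds by~\eqref{range}. So does~\eqref{thresh}, whose right side is less than $0.15$ in (i) and less than $0.05$ in (ii). By Lemma~\ref{step}, there must be $s_1,s_2,s_3$ with
\[
\sum_is_i\geq1+\varepsilon,\qquad\min_iu_i(s_i)>\frac1{25},\qquad\sum_iu_i(s_i)>\theta .
\]
Lemma~\ref{sqfree} now gives cosets $D_i\subseteq C_i$ of $H$ whose residues modulo $Q$ form a coprime solution, and in which $X$ has densities $\beta_i>s_i+4\sigma$. Note that $D_1+D_2+D_3=H$.

Apply Theorem~\ref{gr} to translates of $X\cap D_1$ and $X\cap D_2$. Since $\beta_3>4\sigma$ and $\sum\beta_i>1+\varepsilon+12\sigma$, at least $\sigma|H|$ of the elements with $\sigma^2|H|$ or more representations lie in $-(X\cap D_3)$. So there are at least $\sigma^3|H|^2$ solutions of $x_1+x_2+x_3=0$ with $x_i\in X\cap D_i$. By the choice of the $C_i$ and $D_i$, no prime $p\leq P$ divides $\gcd(x_1,x_2,x_3,m)$. A prime $p>P$ divides it for at most $|H|^2/p^2$ solutions, and $\sum_{p>P}p^{-2}\leq1/P\leq\sigma^3/2$. Hence at least $\sigma^3|H|^2/2$ of the solutions are coprime.
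\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main1}]
The lower bound follows from Proposition~\ref{packing} and~\eqref{key}. For the upper bounds, take an independent set reduced as in Lemma~\ref{reduce}.

Suppose first that $G=\Sym(n)$ with $n$ even. Each type has an odd number of terms, and so has an even term $e$. It also has odd terms $y<z$, since it is not paired. The three odd subsums $y<z<z+e$ give at least two odd elements of $\Sigma(\p)$. As $V$ contains at most $n/4+1$ odd numbers, $\kappa(G)\leq n/8+O(\log n)$.

In the other cases let $C$ be as in Lemma~\ref{few}. At most $C\varphi(n)$ elements $a\in V$ have $\gcd(a,n)\leq C$. Discard the classes for which $\Sigma(\p)$ contains one of them. By Lemma~\ref{few}, each remaining set $\Sigma(\p)$ has at least three elements if $G=\Alt(n)$ with $n$ odd, at least five elements if $G=\Sym(n)$ with $n$ odd, and at least three odd elements if $G=\Alt(n)$ with $n$ even. So at most $n/6$, $n/10$ and $n/12+1$ classes remain, respectively. Since $\log n=O(\varphi(n))$, the proof is complete.
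\end{proof}

\begin{proof}[Proof of Corollary~\ref{limits}]
We have $\liminf\varphi(n)/n=0$ along both the even and the odd integers. So Theorem~\ref{main1} gives the limits inferior, and also the first limit superior. For the other three, consider the types left by Lemma~\ref{reduce}.

For $\Sym(n)$ with $n$ odd, each $\Sigma(\p)$ is non-empty, which gives the upper bound $1/2$. It is attained along the primes, by the partitions $[x,n-x]$ with $1<x<n/2$. For $\Alt(n)$ with $n$ even, each $\Sigma(\p)$ contains an odd number, which gives $1/4$. This is attained along the powers of $2$, by the same partitions with $x$ odd. These partitions are rigid by Lemma~\ref{rigid}.

For $\Alt(n)$ with $n$ odd, each type has at least three terms. If $|\Sigma(\p)|=1$, it would be $[a,a,a]$, which is not coprime. So $|\Sigma(\p)|\geq2$, and the upper bound is $1/4$. If $n$ is prime, all cycles of the permutation $x\mapsto\|2x\|$ of $V$ have length at least $\log_2(n-1)$. Hence there are $(1/4-o(1))n$ disjoint sets $\{x,\|2x\|\}=\Sigma([x,x,n-2x])$. In prime degree every transitive group is primitive, so all but $O(\log^2n)$ of these partitions are rigid by Lemma~\ref{prim}.
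\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take a basic set of size $\gamma(G)$. For each intransitive member choose an invariant subset, of size $a$ with $0<a<n$, and let $K$ be the set of all the resulting numbers $a$ and $n-a$. Then $K=n-K$ and $|K|\leq2\gamma(G)$. By~\eqref{key}, every rigid admissible partition has a subsum in $K$.

We shall use the following observation twice. Let $X\subseteq\{1,\dots,m-1\}$ satisfy $X=m-X$, and view it as a subset of $\Z/m\Z$. The entries of a coprime solution in $X^3$ have integer sum $m$ or $2m$, and negation interchanges the two cases. So exactly half of the coprime solutions have $x+y+z=m$, and these have $\gcd(x,y,z)=1$.

(i) Let $G=\Alt(n)$ with $n$ odd, and let $X=\{1,\dots,n-1\}\setminus K$. If $x,y,z\in X$ have sum $n$, then $[x,y,z]$ is admissible and has no subsum in $K$, so it is not rigid. By Lemma~\ref{rigid}(i), the set $X^3$ contains at most $n^{1+o(1)}$ coprime solutions. Proposition~\ref{sumfree}(i) gives $|X|\leq(7/15+o(1))n$, and therefore
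\[
\gamma(G)\geq|K|/2\geq(4/15-o(1))n .
\]
Conversely, suppose that $n$ is odd and has at least two prime factors, the two smallest being $p_1$ and $p_2$. Then $\gamma(\Alt(n))\leq\frac n2(1-\frac1{p_1})(1-\frac1{p_2})+2$ by \cite[Proposition~3.1]{BPS14}; see also \cite[Section~2]{EM}. When $15\mid n$ this bound is $4n/15+2$.

(ii) Now partitions with four terms are admissible. Call $u$ \emph{good} if $n-u$ is divisible by none of $2$, $5$, $7$, $9$. The good integers form a union of residue classes modulo $630$, of density
\[
\rho=\frac12\cdot\frac45\cdot\frac67\cdot\frac89=\frac{32}{105}>\frac{10}{33}.
\]
If $K$ contains every good $u$ with $0<u<n/2$, then $|K|\geq\rho n-O(1)$ by symmetry, and we are done. Otherwise let $u<n/2$ be the least positive good integer outside $K$. Then $|K\cap[1,u]|\geq\rho u-O(1)$. Put $m=n-u$ and
\[
X=\{y\in\{1,\dots,m-1\}:\ y\notin K,\ y+u\notin K\}.
\]
Since $K=n-K$, we have $X=m-X$.

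Let $x,y,z\in X$ have sum $m$. The subsums of $[u,x,y,z]$ other than $0$ and $n$ are
\[
u,\quad x,\quad y,\quad z,\quad x+u,\quad y+u,\quad z+u
\]
and their complements to $n$. None of them lies in $K$, so this partition is not rigid. By Lemma~\ref{rigid}(iii), the set $X^3$ contains at most $n^{1+o(1)}$ coprime solutions modulo $m$. As $m>n/2$ and $u$ is good, Proposition~\ref{sumfree}(ii) gives $|X|\leq(13/33+o(1))m$.

On the other hand, $K\cap[1,m-1]$ and $K\cap[u+1,n-1]$ both have size $|K|-|K\cap[1,u]|$. Hence
\[
|X|\geq m-1-2|K|+2\rho u-O(1).
\]
Combining the two estimates, we obtain
\[
4\gamma(G)\geq2|K|\geq\frac{20}{33}\,m+2\rho u-o(n)\geq\frac{20}{33}\,n-o(n). \qedhere
\]
\end{proof}

\end{document}
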